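# A short proof of gradient Hölder regularity for mixed local–nonlocal equations with singular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhanya, Giacomoni and Jana proved that, for $p>sq$, solutions of $-\Delta_pu+(-\Delta)^s_qu=f$ are $C^{1,\theta}$ in the interior when $f$ is locally bounded, and up to the boundary when $0<c\le f\le C\operatorname{dist}(\cdot,\partial\Omega)^{-\gamma}$ with $\gamma<1$. We prove both statements by a single comparison with $p$-harmonic functions. The only regularity theorem we quote is the classical $C^{1,\sigma}$ estimate for $\Delta_ph=0$. No sign condition on $f$ is needed.

## 1. Statement and background

Throughout, $1<p,q<\infty$, $0<s<1$ and $p>sq$. Thus
$$t:=\min\{p,q\}>sq .$$
Let $L=-\Delta_p+\mu(-\Delta)^s_q$ on $\mathbb R^N$, where $\mu>0$. Dilations change only $\mu$ and the right-hand side, so we use them freely. Write
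$$A(\xi)=|\xi|^{p-2}\xi,\qquad J(a)=|a|^{q-2}a,\qquad \tau_zv=v(\cdot+z)-v,\qquad d\nu(z)=|z|^{-N-sq}dz .$$
The weak form of $Lu=f$ is
$$\langle Lu,\varphi\rangle:=\int A(Du)\cdot D\varphi+\mu\,\mathcal E(u,\varphi)=\int f\varphi,\qquad \mathcal E(u,\varphi)=\iint J(\tau_zu)\,\tau_z\varphi\;dy\,d\nu(z).\tag{1}$$

For an open set $\Omega$, put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Let $\mathcal W_0(\Omega)$ consist of the functions in $W^{1,p}_0(\Omega)$ whose extension by zero lies in $W^{s,q}(\mathbb R^N)$. A *local solution* is a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap W^{s,q}_{\rm loc}(\Omega)$ with
$$T(u):=\int_{\mathbb R^N}\frac{|u(y)|^{q-1}}{(1+|y|)^{N+sq}}\,dy<\infty$$
that satisfies (1) for all $\varphi\in\mathcal W_0(\Omega)$ with compact support in $\Omega$.

**Theorem 1.**

(a) *If $f\in L^\infty_{\rm loc}(\Omega)$, every local solution belongs to $C^{1,\theta}_{\rm loc}(\Omega)$, where $\theta=\theta(N,p,q,s)\in(0,1)$. In particular, it is locally Hölder continuous with every exponent less than $1$.*

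(b) *Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and let $|f|\le\Lambda d^{-\gamma}$ with $0\le\gamma<1$. If $u\in\mathcal W_0(\Omega)$ satisfies (1) for all $\varphi\in\mathcal W_0(\Omega)$, then $\|u\|_{C^{1,\theta}(\overline\Omega)}\le C$. Here $\theta\in(0,1)$ depends only on $N,p,q,s,\gamma,\Omega$, and $C$ depends also on $\mu$ and $\Lambda$.*

This contains the main results of Dhanya, Giacomoni and Jana [DGJ, Theorems 2.2 and 2.3]. They assume a stronger tail condition in (a), and a smooth boundary and $f\ge c>0$ in (b).

### Previous proofs

De Filippis and Mingione [DM] proved interior $C^{1,\theta}$ regularity for $f\in L^\ell$ with $\ell>N$, assuming local boundedness of $u$ when $q>p$. They also proved global $C^\beta$ regularity for all $\beta<1$. Building on this, Antonini and Cozzi [AC] proved global $C^{1,\theta}$ regularity for the same data, which gives (b) for $\gamma<1/N$. Bal and Das [BD] treated nonnegative singular data for $q\le p$ by the method of [AC]. More recent work concerns systems with $p=q=2$ [AB] and the opposite regime $p\le sq$ [BT].

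To my knowledge, the only earlier proof for the whole range $p>sq$, $\gamma<1$ is that of [DGJ]. It has five stages:

1. local boundedness;
2. the interior theory of [DM], which first obtains $C^\beta$ regularity for all $\beta<1$ by a coupled iteration of oscillations and nonlocal tails;
3. the Hopf lemma of [AC] and a barrier for the mixed operator, giving $C^\beta$ regularity up to the boundary;
4. flattening of the mixed equation, and a boundary Caccioppoli inequality with tails;
5. a further comparison argument at the boundary, adapted from [AC].

### What is new

We replace stages 2–5 by Proposition 2, which treats interior and boundary points together and needs no prior continuity of $u$.

The idea is to measure $Du$ by the *largest* of its $L^p$ averages over nearby balls of one fixed radius $r$. This quantity controls $\tau_zu$ on a ball of radius $r$ even when $|z|$ is much larger than $r$. We can therefore cut the kernel at $|z|=r^{1/t}$ instead of $|z|=r$. Beyond that distance the trivial bound suffices, so no tail has to be iterated. The singular datum costs one application of Hardy's inequality.

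The other ingredients are standard. Comparison with a $p$-harmonic replacement is the classical perturbation method (see [G, L]), brought to mixed problems in [DM]. The boundedness proofs are the usual ones of Stampacchia and De Giorgi, the latter in the nonlocal form of [DKP, BOS, DGJ]. We give them in full.

Sections 2–4 prove Theorem 1. Section 5 is a supplement that derives the two remaining regularity theorems of [DGJ], on singular nonlinearities. We do not discuss the comparison and existence results of that paper.

## 2. Classical tools

Put
$$\|g\|_{x,r}=\Big(r^{-N}\int_{B_r(x)}|g|^p\Big)^{1/p}.$$
Balls with no indicated centre are centred at $0$.

**(H) The estimate for $p$-harmonic functions.** *Let $\Omega$ be a bounded $C^{1,\alpha}$ domain. There are $\sigma\in(0,1)$ and $C$, depending only on $N,p,\Omega$, with the following property. Let $x\in\mathbb R^N$ and $r\le1$. If $h\in W^{1,p}(B_r(x))$ is $p$-harmonic in $\Omega\cap B_r(x)$ and vanishes a.e. in $B_r(x)\setminus\Omega$, then*
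$$\sup_{\Omega\cap B_{r/2}(x)}|Dh|+r^\sigma[Dh]_{C^\sigma(\Omega\cap B_{r/2}(x))}\le C\|Dh\|_{x,r}.$$

See [DB, T] for the interior estimate and [L] for the boundary estimate. Both are stated in local quantitative form in [A, Theorems 1.1 and 1.2], and both are trivial for $N=1$. To obtain the form above, dilate to $r=1$, which only flattens $\partial\Omega$, and normalise $\|Dh\|_{x,1}=1$. If $B_{3/4}(x)\subset\Omega$, subtract the mean of $h$ and use the interior estimate. Otherwise $|B_1(x)\setminus\Omega|\ge c$, so Poincaré's inequality bounds $\|h\|_{L^p}$ and the boundary estimate applies.

Besides the Sobolev and Poincaré inequalities, we use these textbook facts.

* **Hardy's inequality** [OK]. In a bounded Lipschitz domain, $\|\varphi/d\|_{L^p}\le C\|D\varphi\|_{L^p}$ for all $\varphi\in W^{1,p}_0$.
* **Campanato's criterion** [G, Chapter 2]. Let $U$ be a bounded Lipschitz domain. If $\inf_\xi\int_{U\cap B_\rho(x)}|G-\xi|^p\le M^p\rho^{N+\theta p}$ for all $x\in U$ and $\rho\le\rho_0$, then $\|G\|_{C^\theta(\overline U)}\le C(M+\|G\|_{L^p(U)})$.
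* **De Giorgi's lemma** [G, Lemma 7.1]. If $0\le Y_{j+1}\le C^{j+1}Y_j^{\chi}$ with $\chi>1$, and $Y_0$ is small in terms of $C$ and $\chi$, then $Y_j\to0$.
* **Stampacchia's lemma** [KS, Chapter II, Lemma B.1]. Let $a\ge0$ be finite and nonincreasing on $[k_0,\infty)$. If $(k'-k)^\ell a(k')\le Ca(k)^\chi$ for $k'>k\ge k_0$, with $\ell>0$ and $\chi>1$, then $a$ vanishes at a level bounded in terms of $k_0,a(k_0),C,\ell,\chi$.

Finally, for bounded $\Omega$,
$$W^{1,p}_0(\Omega)\cap L^\infty(\Omega)\subset\mathcal W_0(\Omega).\tag{2}$$
Indeed, such a function satisfies $\int|\tau_z\varphi|^q\le C\int|\tau_z\varphi|^t\le C\min\{|z|^t,1\}$. The right side is $\nu$-integrable because $t>sq$.

## 3. Bounded solutions

**Proposition 2.** *Let either $\Omega=B_4$, or let $\Omega\subset B_1$ be a $C^{1,\alpha}$ domain. Let $0\le\gamma<1$. Suppose that $u:\mathbb R^N\to\mathbb R$ belongs to $W^{1,p}(B_4)$, vanishes in $B_4\setminus\Omega$, and satisfies (1) for all bounded $\varphi\in W^{1,p}_0(\Omega\cap B_3)$. Suppose also that*
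$$\|u\|_{L^\infty(B_4)}+\|Du\|_{L^p(B_4)}+T(u)+\|d^\gamma f\|_{L^\infty(\Omega)}+\mu\le M .$$
*Then $\|u\|_{C^{1,\theta}(\overline{\Omega\cap B_1})}\le C$. Here $\theta\in(0,1)$ depends only on $N,p,q,s,\gamma,\Omega$, and $C$ depends also on $M$.*

*Proof.* For $0<r\le1$, put
$$R=r^{1/t}\in[r,1],\qquad \Phi(r)=1+\sup_{|y|\le1+2R}\|Du\|_{y,r}.$$
All balls in the supremum lie in $B_4$. Fix $x$ with $|x|\le1+R$, and let $B=B_r(x)\subset B_3$.

**Step 1: $u$ is almost $p$-harmonic.** Let $\beta=\min\{1-\gamma,\,1-sq/t\}>0$. We claim that every bounded $\varphi\in W^{1,p}_0(\Omega\cap B)$ satisfies
$$r^{-N}\Big|\int A(Du)\cdot D\varphi\Big|\le Cr^\beta\,\Phi(r)^{p-1}\|D\varphi\|_{x,r}.\tag{3}$$
We estimate the other terms of (1).

*The datum.* The inequalities of Hölder, Hardy and Poincaré give
$$r^{-N}\int|f\varphi|\le C\|\varphi/d\|_{x,r}^{\gamma}\,\|\varphi\|_{x,r}^{1-\gamma}\le Cr^{1-\gamma}\|D\varphi\|_{x,r}.$$

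*Long jumps, $|z|>R$.* For a.e. $y\in B_3$ we have $\int_{|z|>R}|\tau_zu(y)|^{q-1}d\nu\le CR^{-sq}$. This follows from $|u|\le M$ on $B_4$, together with $T(u)\le M$ for the part $|z|>1$. By symmetry and Poincaré's inequality, long jumps contribute to $r^{-N}|\mathcal E(u,\varphi)|$ at most
$$CR^{-sq}\,r^{-N}\int|\varphi|\le CrR^{-sq}\|D\varphi\|_{x,r}.$$

*Short jumps, $|z|\le R$.* The function $\tau_z\varphi$ vanishes outside $S=B\cup(B-z)$, and $\|\tau_z\varphi\|_{L^p}\le|z|\,\|D\varphi\|_{L^p}$. Since $\tau_zu=\int_0^1z\cdot Du(\cdot+\lambda z)\,d\lambda$, Minkowski's inequality gives
$$\|\tau_zu\|_{L^p(S)}\le2|z|\sup_{|y-x|\le R}\|Du\|_{L^p(B_r(y))}\le2|z|\,r^{N/p}\,\Phi(r).$$
On $S$ we also have $|\tau_zu|^{q-1}\le(2M)^{q-t}|\tau_zu|^{t-1}$. As $t\le p$, Hölder's inequality on $S$ yields
$$r^{-N}\int|\tau_zu|^{q-1}|\tau_z\varphi|\,dy\le C|z|^t\,\Phi(r)^{t-1}\|D\varphi\|_{x,r}.$$
Integrating in $z$, we see that short jumps contribute at most $CR^{t-sq}\Phi(r)^{t-1}\|D\varphi\|_{x,r}$.

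Since $rR^{-sq}=R^{t-sq}=r^{1-sq/t}$ and $\Phi\ge1$, this proves (3).

**Step 2: comparison.** Let $h$ minimise $\int_B|Dh|^p$ in $u+W^{1,p}_0(\Omega\cap B)$. Then $h$ satisfies the hypotheses of (H), and $\|Dh\|_{x,r}\le\|Du\|_{x,r}\le\Phi(r)$. The maximum principle gives $|h|\le M$, so we may take $\varphi=u-h$ in (3). Since $\int A(Dh)\cdot D\varphi=0$, we get
$$r^{-N}\int_B(|Du|+|Dh|)^{p-2}|Du-Dh|^2\le Cr^{-N}\int_B\big(A(Du)-A(Dh)\big)\cdot(Du-Dh)\le Cr^\beta\Phi(r)^p .$$
It follows, directly if $p\ge2$ and by Hölder's inequality if $p<2$, that
$$\|Du-Dh\|_{x,r}\le Cr^\kappa\Phi(r),\qquad\kappa=\beta/\max\{p,2\}.\tag{4}$$

**Step 3: passing to a smaller ball.** Put
$$b=\frac{\kappa}{\sigma+N/p},\qquad r_0=2^{-t/b},\qquad\rho=r^{1+b},$$
and assume $r\le r_0$. Then $\rho\le r/2$ and $2\rho^{1/t}\le R$. By (4),
$$\|Du-Dh\|_{x,\rho}\le C(r/\rho)^{N/p}r^\kappa\Phi(r)=Cr^{b\sigma}\Phi(r).\tag{5}$$
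By (H), on $\Omega\cap B_\rho(x)$ we have
$$|Dh|\le C\Phi(r),\qquad\operatorname{osc}Dh\le Cr^{b\sigma}\Phi(r).\tag{6}$$

Since $Dh=0$ a.e. outside $\Omega$, (5) and the first bound in (6) give $\|Du\|_{x,\rho}\le C\Phi(r)$. This holds for all $|x|\le1+R$, and hence for all centres in the definition of $\Phi(\rho)$. Therefore
$$\Phi(r^{1+b})\le C\,\Phi(r)\qquad(0<r\le r_0).$$
Every $r\le r_0$ can be written as $r_*^{(1+b)^n}$ with $r_*\in(r_0^{1+b},r_0]$ and an integer $n\ge0$. Here $\Phi(r_*)\le C$ and $(1+b)^n\le\log r/\log r_0$. Thus
$$\Phi(r)\le C^{n+1}\le C|\log r|^C .$$

Now let $x\in\Omega\cap B_1$. By (5) and the second bound in (6),
$$\Big(\rho^{-N}\int_{\Omega\cap B_\rho(x)}|Du-Dh(x)|^p\Big)^{1/p}\le Cr^{b\sigma}|\log r|^C\le C\rho^\theta,\qquad\theta=\frac{b\sigma}{2(1+b)} .$$
This holds for every $\rho\le r_0^{1+b}$. Campanato's criterion on $\Omega\cap B_1$ finishes the proof. ∎

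## 4. Boundedness, and the proof of Theorem 1

For Theorem 1 we need the next lemma only when $\gamma<1$. The larger range is used in Section 5.

**Lemma 3.** *Let $\Omega$ be a bounded Lipschitz domain and $0\le\gamma<p$. Suppose that, for all $k\ge1$, the function $w_k=(u-k)_+$ belongs to $\mathcal W_0(\Omega)$ and $\langle Lu,w_k\rangle\le\Lambda\int d^{-\gamma}w_k$. Then $u$ is bounded above. If $\gamma<1$, the bound depends only on $N,p,\gamma,\Lambda,\Omega$.*

*Proof.* Let $\omega$ be the measure $d^{-\gamma}dx$ on $\Omega$. For $\ell>p$ close to $p$ and $w\in W^{1,p}_0(\Omega)$, the inequalities of Hölder, Hardy and Sobolev give
$$\int|w|^\ell d\omega\le\Big(\int|w/d|^p\Big)^{\gamma/p}\Big(\int|w|^{\frac{p(\ell-\gamma)}{p-\gamma}}\Big)^{1-\gamma/p}\le C\|Dw\|_{L^p}^\ell .$$
Put $a(k)=\omega(\{u>k\})$. Taking $w=w_1$ shows that $a(2)<\infty$. If $\gamma<1$, then $a(2)\le\omega(\Omega)<\infty$. Since $\mathcal E(u,w_k)\ge0$,
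$$\|w_k\|_{L^\ell(\omega)}^p\le C\|Dw_k\|_{L^p}^p\le C\int w_k\,d\omega\le C\|w_k\|_{L^\ell(\omega)}\,a(k)^{1-1/\ell}.$$
Hence $(k'-k)^\ell a(k')\le Ca(k)^{(\ell-1)/(p-1)}$ for $k'>k\ge2$, and Stampacchia's lemma applies. ∎

**Lemma 4.** *If $f\in L^\infty_{\rm loc}(\Omega)$, every local solution is locally bounded.*

*Proof.* By translation, dilation and a change of sign, it suffices to bound $u$ above in $B_1$ when $\overline B_2\subset\Omega$. Let $m=\max\{p,q\}$, so that $u\in L^m(B_2)$. For $k\ge1$, set
$$k_j=(2-2^{-j})k,\qquad B^j=B_{1+2^{-j}},\qquad Y_j=k^{-m}\int_{B^j}(u-k_j)_+^m .$$
Constants below are independent of $j$ and $k$. Fix $j$, and put $w=(u-k_{j+1})_+$ and $E=B^j\cap\{w>0\}$. Chebyshev's inequality gives
$$|E|\le2^{(j+1)m}Y_j,\qquad I:=\int_E(1+w^m)\le C^{j+1}k^mY_j .$$

Choose a Lipschitz cutoff $0\le\eta\le1$ with $\eta=1$ on $B^{j+1}$, $\eta=0$ outside $B_{1+3\cdot2^{-j-2}}$, and $|D\eta|\le2^{j+2}$. Test (1) with $\varphi=\eta^mw$. Since $m\ge p$, Young's inequality gives
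$$A(Du)\cdot D\varphi\ge\tfrac12\eta^m|Dw|^p-Cw^p|D\eta|^p.\tag{7}$$
In the nonlocal term, label each pair of points so that $\eta(x)\ge\eta(y)$. Then
$$\begin{aligned}J(u(x)-u(y))(\varphi(x)-\varphi(y))&\ge J(w(x)-w(y))(\varphi(x)-\varphi(y))\\&\ge\tfrac12\eta(x)^m|w(x)-w(y)|^q-Cw(y)^q|\eta(x)-\eta(y)|^q.\end{aligned}\tag{8}$$
The first inequality is an equality unless exactly one of $w(x),w(y)$ vanishes, and in that case it follows from the monotonicity of $J$. For the second, write
$$\varphi(x)-\varphi(y)=\eta(x)^m(w(x)-w(y))+w(y)(\eta(x)^m-\eta(y)^m),$$
bound the last bracket by $m\eta(x)^{m-1}|\eta(x)-\eta(y)|$, and use Young's inequality with $m\ge q$.

We use (8) on $B^j\times B^j$. In every other pair that contributes, one point $x$ has $\varphi(x)>0$ and the other point $y$ lies outside $B^j$. For such pairs,
$$J(u(x)-u(y))\ge-|u(y)|^{q-1},\qquad1+|y|\le2^{j+4}|x-y| .$$
So they contribute at least $-C^{j+1}T(u)\int_Ew$. Also $\int f\varphi\le C\int_Ew$. Altogether,
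$$\|Dw\|_{L^p(B^{j+1})}^p+[w]_{W^{s,q}(B^{j+1})}^q\le C^{j+1}I .$$

Apply the Sobolev embedding of $W^{1,p}$ if $m=p$, and that of $W^{s,q}$ otherwise. This gives $\|w\|_{L^\ell(B^{j+1})}^m\le C^{j+1}I$ for a fixed $\ell>m$. By Hölder's inequality,
$$Y_{j+1}\le k^{-m}C^{j+1}I\,|E|^{1-m/\ell}\le C^{j+1}Y_j^{2-m/\ell}.$$
For large $k$, $Y_0$ is small, so $Y_j\to0$. Hence $u\le2k$ in $B_1$. ∎

**Proof of Theorem 1.** (a) Translate a given point of $\Omega$ to $0$ and dilate so that $\overline B_4\subset\Omega$. By Lemma 4 and (2), Proposition 2 applies with the domain $B_4$ and $\gamma=0$.

(b) Dilate so that $\Omega\subset B_1$. Testing with $u$ and using Hardy's inequality gives $\|Du\|_{L^p}^p\le C\|Du\|_{L^p}$. Lemma 3, applied to $\pm u$, bounds $\|u\|_{L^\infty}$ and hence $T(u)$. By (2), Proposition 2 applies. ∎

## 5. Supplement: singular nonlinearities

Let $\Omega$ be a bounded $C^2$ domain, $\delta>0$ and $0\le\gamma<p$. Consider
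$$Lu=f:=K(x)u^{-\delta}+g(x)\quad\text{in }\Omega,\qquad u=0\quad\text{outside }\Omega,\tag{9}$$
where $0<c\le K\le Cd^{-\gamma}$ and $0\le g\in L^\infty(\Omega)$. Following [DGJ, Definition 2.4], a *weak solution* is a local solution such that:

* $u$ is locally bounded below by positive constants in $\Omega$;
* $u^\vartheta\in\mathcal W_0(\Omega)$ for some $\vartheta\ge1$;
* (1) holds for all $\varphi\in\mathcal W_0(\Omega)$.

**Corollary 5.** *Every weak solution of (9) is Hölder continuous on $\overline\Omega$. If $\gamma+\delta<1$, it belongs to $C^{1,\theta}(\overline\Omega)$ for some $\theta\in(0,1)$.*

This contains [DGJ, Theorems 2.5 and 2.6], without their condition $\gamma+(\frac1q-s)(1-\delta)<1$ and without minimality of $u$. The proof of Hölder continuity uses only test functions that vanish on $\{u\le k\}$ for some $k>0$.

*Proof.* We begin with two facts used in the barrier arguments. First, for $\varphi=(v_1-v_2-k)_+$, both integrands in $\langle Lv_1,\varphi\rangle-\langle Lv_2,\varphi\rangle$ are pointwise nonnegative. We call this *monotonicity*.

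Second, let $\psi$ be bounded. The part of $\mathcal E(\psi,\varphi)$ with $|z|>\varepsilon$ equals $\int\varphi\,\mathcal N_\varepsilon\psi$, where $\mathcal N_\varepsilon\psi=-2\int_{|z|>\varepsilon}J(\tau_z\psi)\,d\nu$. If $\psi\in C^2(B_R(x))$ and $R|D^2\psi|\le C|D\psi(x)|$ there, then, uniformly in $\varepsilon$,
$$\Big|\int_{\varepsilon<|z|<R}J(\tau_z\psi(x))\,d\nu\Big|\le C(R|D\psi(x)|)^{q-1}R^{-sq}.\tag{10}$$
To see this, scale to $R=1$ and $|\xi|=1$, where $\xi=D\psi(x)$. The odd function $J(\xi\cdot z)$ integrates to zero. The inequality $|J(a+b)-J(a)|\le C(|a|+|b|)^{q-2}|b|$ gives
$$|J(\tau_z\psi(x))-J(\xi\cdot z)|\le C|z|^q\big(1+|\xi\cdot z/|z||^{q-2}\big).$$
The right side is $\nu$-integrable on $B_1$, because $q>sq$ and $q-2>-1$.

**Step 1: $cd\le u\le M$.** For $k>0$, $w_k=(u-k)_+$ is a Lipschitz function of $u^\vartheta$, so it lies in $\mathcal W_0(\Omega)$. Since $f\le Cd^{-\gamma}$ on $\{u>1\}$, Lemma 3 gives $u\le M$ for some $M\ge1$.

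Dilate so that $\Omega$ satisfies the interior ball condition with radius $2$. Take any closed unit ball in $\Omega$ and translate it to $\overline B_1$. Let $\psi=(1-|x|^n)_+$ with $n=\max\{2,\frac p{p-1},\frac q{q-1}\}$. In $B_1$ we have $-\Delta_p\psi\le C$ and
$$-\tau_z\psi(x)\le\min\{1,\,|x+z|^n-|x|^n\}.$$
For $|z|<|x|/2$, apply (10) to the function $|\cdot|^n$. For $|z|\ge|x|/2$, bound the right side by $\min\{1,(3|z|)^n\}$. Since $n(q-1)>sq$, we obtain $\mathcal N_\varepsilon\psi\le C$ in $B_1$.

Let $0<\lambda\le1$ and $\varphi=(\lambda\psi-u)_+$. Where $\varphi>0$ we have $u<1$, so $f\ge c$. By monotonicity,
$$c\int\varphi\le\langle Lu,\varphi\rangle\le\langle L(\lambda\psi),\varphi\rangle\le C(\lambda^{p-1}+\lambda^{q-1})\int\varphi .$$
Thus $u\ge\lambda\psi$ for a small $\lambda$ independent of the ball. Varying the ball gives $u\ge cd$. Consequently $f\le Cd^{-\gamma-\delta}$.

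**Step 2: the case $\gamma+\delta<1$.** Testing with $w_k$ and using Hardy's inequality gives $\|Dw_k\|_{L^p}\le C$ for all $k>0$. Letting $k\to0$ and using (2), we get $u\in\mathcal W_0(\Omega)$. Theorem 1(b) now gives $u\in C^{1,\theta}(\overline\Omega)$.

**Step 3: $u\le Cd^a$ in general.** Fix $a\in(0,1)$ so small that
$$p-a(p-1)>\max\{sq,\,\gamma+a\delta\}.$$
For small $\rho$, let $\psi=M\min\{d/\rho,2\}^a$. In the strip $S=\{0<d<\rho\}$ we have $\psi\ge d^a$ and
$$-\Delta_p\psi=\Big(\frac{a\psi}d\Big)^{p-1}\Big(\frac{(1-a)(p-1)}d-\Delta d\Big)\ge c\,d^{a(p-1)-p},\qquad|\mathcal N_\varepsilon\psi|\le Cd^{-sq}.$$
The last bound follows from (10) with $R=d(x)/2$ and from $0\le\psi\le2M$. The constants do not depend on $\rho$.

Let $k>0$ and $\varphi=(u-\psi-k)_+$. This bounded function vanishes outside $S\cap\{u>k\}$. On that set $d^{-p}$ is integrable, by Hardy's inequality for $w_{k/2}$, and $|D\psi|^p+|\Delta_p\psi|\le Cd^{-p}$. Hence $\varphi\in\mathcal W_0(\Omega)$. Cutting off near $\partial\Omega$ also justifies the identity $\int A(D\psi)\cdot D\varphi=\int(-\Delta_p\psi)\varphi$.

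Apply monotonicity with the kernel restricted to $|z|>\varepsilon$, and let $\varepsilon\to0$. Since $u\ge d^a$ where $\varphi>0$, we get
$$\int\big(c\,d^{a(p-1)-p}-Cd^{-sq}\big)\varphi\le\langle Lu,\varphi\rangle\le C\int d^{-\gamma-a\delta}\varphi .$$
For $\rho$ small, independently of $k$, this forces $\varphi=0$. Thus $u\le\psi\le Cd^a$.

**Step 4: Hölder continuity.** Let now $n=\max\{1,(\gamma+\delta)/p\}$. For $x\in\Omega$, put $r=c\,d(x)^n$, with $c$ fixed so that $r\le\min\{1,d(x)/12\}$. The function $v=u(x+r\,\cdot)$ satisfies $0\le v\le M$ on $\mathbb R^N$. It solves (1) in $B_6$, with coefficient $\mu r^{p-sq}\le\mu$ and with datum $r^pf(x+r\,\cdot)$, which is bounded uniformly in $x$.

Test this equation with $\eta^mv$, where $m=\max\{p,q\}$ and $\eta$ is a cutoff between $B_4$ and $B_5$. Inequalities (7) and (8), with $u=w=v$, give $\|Dv\|_{L^p(B_4)}\le C$. Proposition 2 then yields $|Dv(0)|\le C$, that is, $|Du(x)|\le Cd(x)^{-n}$.

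Finally, let $x,y\in\overline\Omega$ with $\ell=|x-y|\le1$. If $\max\{d(x),d(y)\}\ge2\ell^{1/(2n)}$, then $d\ge\ell^{1/(2n)}$ on the segment from $x$ to $y$, and the gradient bound gives $|u(x)-u(y)|\le C\ell^{1/2}$. Otherwise Step 3 gives $|u(x)-u(y)|\le C\ell^{a/(2n)}$. ∎
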